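\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.8cm, vmargin=3.4cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}

\title{Spines and the growth of branching random walks\\ on groups and transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exponential growth rate of the trace of a transient symmetric branching random walk on any nonamenable group or transitive graph, up to and including the recurrence threshold. The rate equals that of the Green function, is continuous in the mean number of children, and is at most half the growth rate of the space.
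\end{abstract}

\section{Introduction}
Place a particle at a vertex $o$ of the tree in which every vertex has $q+1\geq3$ neighbours. In each generation, replace every particle by a random number of children, $m>1$ on average, and let each child step to a uniformly chosen neighbour. If $m\leq R=(q+1)/(2\sqrt q)$, the population can survive for ever, and yet it leaves every finite set for good. How much of the tree does it see? Let $\T$ be the \emph{trace}, the set of vertices ever visited, and let $B_n$ be the ball of radius $n$ about $o$. Counting visits with multiplicity replaces the population by one random walk $\xi$:
\begin{equation}\label{first}
\E[\#(\T\cap B_n)]\leq H_m(n):=\sum_{t\geq0}m^t\,\P(\xi_t\in B_n).
\end{equation}
On the tree this sum can be evaluated. It is of order $(qF)^n$, where $F$ is the smaller root of $(q+1)F=m(1+qF^2)$. As $m$ rises from $1$ to $R$, the number $qF$ rises continuously from $1$ to $\sqrt q$.

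For a lower bound we must check that the particles do not pile up on a few vertices. This is a second moment calculation, involving two walks, and it shows that (\ref{first}) gives the correct exponential rate. So the trace occupies at most about the square root of the volume of a large ball until $m$ passes $R$, when it can fill the whole tree.

This raises three questions on any nonamenable Cayley graph, where $R$ is the reciprocal of the spectral radius of the walk. Does the trace grow at the same exponential rate as $H_m$? Is that rate continuous up to $m=R$? Is it at most half the growth rate of the graph?

The answers have been found for one class of spaces after another, usually together with the dimension of the limit set of $\T$. Liggett \cite{liggett} treated regular trees, and Lalley and Sellke \cite{ls} found the factor of one half for branching Brownian motion in the hyperbolic plane. Hueter and Lalley \cite{hl} allowed anisotropic walks on trees, and Candellero, Gilch and M\"uller \cite{cgm} studied free products. Sidoravicius, Wang and Xiang \cite{swx} answered all three questions for hyperbolic groups. The most general result that we know is that of Dussaule, Wang and Yang \cite{dwy}, for finitely supported walks on relatively hyperbolic groups. All of these works use some form of negative curvature. On general Cayley graphs, Benjamini and M\"uller \cite{bm} showed that the trace grows exponentially and Hutchcroft \cite{hutch} showed that it has infinitely many ends, but to our knowledge the three questions have remained open.

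We answer all three affirmatively for every nonamenable group and every nonamenable transitive graph. This includes mapping class groups, lattices of higher rank, wreath products and nonunimodular graphs. The offspring law needs only a finite mean. On a group the symmetric step law needs no moments, and the metric need not be a word metric. We do not extend the results of \cite{swx,dwy} on the exact dimension of the limit set, or the critical exponent found in \cite{swx}.

\vspace{2mm}

The range $m<R$ turns out to be elementary. The difficulty is at $m=R$, where the terms of (\ref{first}) no longer decay geometrically, and particles that linger in $B_n$ for exponentially many generations might dominate the sum. Our argument can be phrased in the language of Harris and Roberts \cite{hr}: a sum over tuples of particles is an expectation over a few marked lines of descent, or \emph{spines}, whose law may be changed to suit the sum. We read $H_m(n)^2$ as a sum over two spines joined end to end. After a change of measure they become one spine, and we show that it has few places at which such a join could have been made.

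Several ideas are borrowed. Gouëzel \cite{gouezel} bounded Green functions on hyperbolic groups by inserting a short word between two group elements, deducing a supermultiplicative inequality, and letting $m\uparrow R$. We follow that outline, with Lemmas \ref{one} and \ref{kick} in place of hyperbolicity. Lemma \ref{one} compares two positive superharmonic functions, as in the construction of Hardy inequalities \cite{kpp}. Lemma \ref{kick} is a compactness version of Guivarc'h's argument for the finiteness of the Green function at $R$; see \cite[Theorem 7.8]{woess}. The embedded Galton--Watson process in our lower bound is a classical device \cite{kingman}.

\vspace{2mm}

Section \ref{setup} describes the process and its spines. The theorems are stated in Section \ref{main} and illustrated in Section \ref{examples}. Section \ref{single} contains the estimates that need only one spine at a fixed time, and Section \ref{splice} contains the main argument. We prove the theorems in Section \ref{proofs}, apart from one estimate for an exceptional class of graphs, which is supplied in Section \ref{exceptional}.

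\section{Branching random walks and spines}\label{setup}
We work in either of the following settings.
\begin{itemize}
\item[(G)] $V$ is a countable nonamenable group with identity $o$, and $p(x,y)=\mu(x^{-1}y)$ for a symmetric probability measure $\mu$ whose support generates $V$. The metric $d$ is left-invariant, and its balls are finite and grow at most exponentially. Distinct points may be at distance zero. The group $\Gg$ is $V$, acting on the left.
\item[(T)] $V$ is the vertex set of a connected, locally finite, nonamenable transitive graph, and $o\in V$. The kernel $p$ is that of simple random walk, $d$ is the graph distance, and $\Gg$ is the automorphism group.
\end{itemize}
In both cases $p$ is symmetric and irreducible, and $\Gg$ acts transitively and preserves $p$ and $d$. For real $n\geq0$ let $B_n=\{x:d(o,x)\leq n\}$, and set
\[v=\limsup_{n\to\infty}\frac1n\log\#B_n<\infty.\]
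Write $P$ for the operator with kernel $p$, and $p_t$ for the kernel of $P^t$. By Kesten's theorem and its analogue for graphs \cite[Chapter II]{woess},
\[\rho:=\|P\|_{\ell^2\to\ell^2}=\limsup_{t\to\infty}p_t(o,o)^{1/t}<1.\]
We put $R=1/\rho$.

The branching random walk begins with one particle at $o$. The numbers of children of different particles are independent copies of a random variable $A$ with finite mean $m>1$. The children of a particle at $x$ are placed independently according to $p(x,\cdot)$. The process is transient if $m\leq R$, while if $m>R$ then $\T=V$ with positive probability \cite{bp,gm}.

\subsection{One spine and two spines}
Under $\P_x$ let $(\xi_t,t\geq0)$ be the Markov chain with kernel $p$ started at $x$. We omit the subscript when $x=o$. The many-to-one formula says that the expected number of particles in generation $t$ whose ancestral paths have a given property is $m^t$ times the probability that $(\xi_0,\ldots,\xi_t)$ has it. In particular $H_m(n)$, defined in (\ref{first}), is the expected number of particles ever born in $B_n$.

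Two spines move independently once they have separated. Take two distinct particles of the same generation, at $x$ and $x'$, and count the pairs of their descendants $k$ generations later, one from each, that share a site. If $m\leq R$, the expected number is
\begin{equation}\label{two}
m^{2k}\sum_y p_k(x,y)p_k(x',y)=m^{2k}p_{2k}(x,x')\leq(m\rho)^{2k}\leq1.
\end{equation}

For $1\leq r<R$ define the Green function $G(x,y)=\sum_t r^tp_t(x,y)$, suppressing $r$ from the notation. It is finite, positive, symmetric and $\Gg$-invariant. Write $G_y=G(\cdot,y)$ and $g=G(o,o)$, so that
\[rPG_y=G_y-\ind_{\{y\}}\qquad\text{and}\qquad H_r(n)=\sum_{y\in B_n}G(o,y).\]
Let $\tau_y$ be the hitting time of $y$. The strong Markov property gives $\E_x[r^{\tau_y};\tau_y<\infty]=G(x,y)/g$ and
\begin{equation}\label{through}
G(x,z)\geq G(x,y)G(y,z)/g.
\end{equation}
Taking $z=x$ shows that $G(x,y)\leq g$. Hence, by monotone convergence,
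\begin{equation}\label{hit}
\E_x[R^{\tau_y};\tau_y<\infty]\leq1.
\end{equation}

\subsection{The spine measures $\Q^w_x$}
Let $1\leq r\leq R$, and let $w$ be a positive function with $rPw\leq w$. Under $\Q^w_x$ the spine starts at $x$ and moves according to the substochastic kernel
\[Q(y,z)=r\,p(y,z)\,\frac{w(z)}{w(y)},\]
being killed with the remaining probability. Thus, for any $f\geq0$,
\begin{equation}\label{change}
\Q^w_x[f(\xi_0,\ldots,\xi_t);\text{ alive at time }t]=r^t\,\E_x\Big[f(\xi_0,\ldots,\xi_t)\frac{w(\xi_t)}{w(x)}\Big].
\end{equation}
Such a function $w$ also satisfies the Harnack inequality
\begin{equation}\label{harnack}
w(x)\geq p_t(x,y)\,w(y)\qquad\text{for all }x,y\in V\text{ and }t\geq0.
\end{equation}

\section{The growth theorem}\label{main}
By the triangle inequality and transitivity, $\E[e^{-s\,d(o,\xi_t)}]$ is supermultiplicative in $t$ for each $s>0$. We may therefore define
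\[\lambda(s)=\lim_{t\to\infty}\E\big[e^{-s\,d(o,\xi_t)}\big]^{1/t}=\sup_{t\geq1}\E\big[e^{-s\,d(o,\xi_t)}\big]^{1/t}\]
and, for $1\leq r\leq R$,
\[\omega(r)=\inf\{s>0: r\lambda(s)\leq1\}.\]

\begin{thm}[Growth of the trace]\label{growth}
In either setting, suppose that $1<m\leq R$. Almost surely on the event of survival,
\[\lim_{n\to\infty}\frac1n\log\#(\T\cap B_n)=\lim_{n\to\infty}\frac1n\log H_m(n)=\omega(m).\]
The function $\omega$ is continuous and strictly increasing on $[1,R]$, with $\omega(1)=0$ and $\omega(R)\leq v/2$.
\end{thm}

The growth rate is thus left-continuous at the threshold, and then jumps to $v$. For a word metric, since $\omega(m)>0$, it follows that the upper growth rate of $\T$ along spheres is also $\omega(m)$; this is the quantity studied in \cite{swx,dwy}. The main step in the proof is the following bound, whose constant does not deteriorate at $R$.

\begin{thm}[Growth of the Green function]\label{green}
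There is a constant $C$ such that, for all $r\in[1,R]$ and $n\geq0$,
\[H_r(n)\leq C(n+1)^\alpha e^{\omega(r)n},\]
where $\alpha=1$ in setting (G) and $\alpha=3$ in setting (T).
\end{thm}

\section{Examples}\label{examples}
Since $\lambda$ is non-increasing and $\lambda\geq\rho$, Theorem \ref{growth} shows that $1/\lambda$ is the inverse function of $\omega$ on $(0,\omega(R)]$, and that $\lambda(s)=\rho$ for $s\geq\omega(R)$. This makes some cases easy to compute.

\subsection{Trees and their products}
On the tree of the introduction, $\omega(m)=\log(qF)$. Inverting this relation gives
\[\lambda(s)=\frac{\phi_q(s)}{q+1},\qquad\text{where}\qquad \phi_q(s)=\begin{cases}qe^{-s}+e^s&\text{if }s\leq\frac12\log q,\\ 2\sqrt q&\text{otherwise.}\end{cases}\]

\noindent
\textbf{Example: A product of two trees}\\
Take the Cartesian product of trees of degrees $q_1+1>q_2+1\geq3$. Conditioning on the number of steps made in each factor shows that $\lambda$ is the weighted average of the functions for the two factors. So $\omega(m)$ is the smallest solution $s\geq0$ of
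\[\phi_{q_1}(s)+\phi_{q_2}(s)=\frac{q_1+q_2+2}{m}.\]
Here $\omega(R)=\frac12\log q_1=v/2$. The second derivative of $\omega$ jumps when $\omega(m)=\frac12\log q_2$, so there is a further transition inside the transient regime.

\subsection{Other metrics}
\noindent
\textbf{Example: Integer matrices}\\
Let $V=SL_k(\Z)$ with $k\geq2$, and let $d(o,x)=\log\max(\|x\|,\|x^{-1}\|)$ in the operator norm. A surviving transient branching random walk visits $N^{\omega(m)+o(1)}$ matrices with $\|x\|,\|x^{-1}\|\leq N$. For $k=2$ there are of order $N^2$ such matrices, so at most $N^{1+o(1)}$ are visited, whatever the symmetric step law.

\vspace{2mm}

\noindent
\textbf{Example: Kleinian groups}\\
Let $V$ be a non-elementary discrete group of isometries of hyperbolic space, and let $d$ be the distance between orbit points. Then $v$ is the critical exponent of the group. If $m\leq R$, then $\sum_{x\in\T}e^{-s\,d(o,x)}<\infty$ almost surely for every $s>v/2$. The usual covering by shadows shows that the conical accumulation points of the trace have Hausdorff dimension at most $v/2$. No geometric finiteness is required.

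\section{Single spines and the exponent $\omega$}\label{single}
We will use two simple bounds. By Cauchy--Schwarz, and by the Markov property and transitivity,
\begin{equation}\label{basic}
\P(\xi_t\in B_n)\leq\rho^t\sqrt{\#B_n}\qquad\text{and}\qquad \P(\xi_{jt}\in B_{jn})\geq\P(\xi_t\in B_n)^j.
\end{equation}

\begin{lem}\label{omega}
For $1\leq r\leq R$,
\begin{equation}\label{var}
\omega(r)=\sup_{t\geq1,\;n>0}\frac1n\log\big(r^t\,\P(\xi_t\in B_n)\big).
\end{equation}
The function $\omega$ has the properties stated in Theorem \ref{growth}.
\end{lem}

\begin{proof}
Call the supremum $\tilde\omega(r)$. Letting $n\to\infty$ shows that $\tilde\omega(r)\geq0$. By (\ref{basic}) we have $(r^t\P(\xi_t\in B_n))^j\leq\sqrt{\#B_{jn}}$ for every $j$, and so $\tilde\omega(r)\leq v/2$.

If $r\lambda(s)\leq1$ then $r^t\P(\xi_t\in B_n)\leq e^{sn}r^t\lambda(s)^t\leq e^{sn}$, so $\tilde\omega(r)\leq s$. Conversely, if $s>\tilde\omega(r)$ then
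\[r^t\,\E[e^{-s\,d(o,\xi_t)}]\leq\sum_{n\geq1}e^{-s(n-1)}e^{\tilde\omega(r)n}\]
is bounded in $t$, so $r\lambda(s)\leq1$. This proves (\ref{var}).

As a function of $\log r$, $\omega$ is a finite supremum of affine functions. It is therefore convex and lower semicontinuous on $[0,\log R]$, and hence continuous there. Clearly $\omega(1)=0$. If $r>1$ then $r\P(\xi_1\in B_n)>1$ for large $n$, so $\omega(r)>0$. Convexity now shows that $\omega$ is strictly increasing.
\end{proof}

\begin{lem}\label{crude}
For $1\leq r\leq R$ we have $\liminf_n n^{-1}\log H_r(n)\geq\omega(r)$. For each $r_0<R$ there is a constant $C(r_0)$ such that $H_r(n)\leq C(r_0)(n+1)e^{\omega(r)n}$ for all $r\in[1,r_0]$ and $n\geq0$.
\end{lem}

\begin{proof}
By (\ref{basic}), $H_r(n)\geq(r^t\P(\xi_t\in B_b))^{\lfloor n/b\rfloor}$ for any $t\geq1$ and $b>0$. With (\ref{var}) this gives the first claim. For the second we may assume that $n\geq1$. The $t$th term of $H_r(n)$ is at most $e^{\omega(r)n}$, and also at most $(r_0\rho)^t\sqrt{\#B_n}$. Use the first bound for $t\leq Kn$ and the second for $t>Kn$, where $K$ is a large constant depending on $r_0$.
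\end{proof}

The constant obtained here blows up as $r_0\uparrow R$. Our task is to prevent this.

\section{Splicing two spines}\label{splice}
Call a positive function $\chi$ on $V$ an \emph{exponential} if $(\chi\circ h)/\chi$ is constant for each $h\in\Gg$. We distinguish two cases, according to whether the following holds:
\begin{equation}\tag{E}\label{E}
\text{there is an exponential }\chi\text{ with }RP\chi\leq\chi.
\end{equation}
In setting (G) it never does. Indeed, an exponential with $\chi(o)=1$ is then a homomorphism, and by symmetry
\[P\chi(o)=\sum_x\mu(x)\frac{\chi(x)+\chi(x)^{-1}}{2}\geq1>\rho.\]

\begin{prop}[Splicing]\label{splicing}
There are $r_0\in(1,R)$, integers $\ell,n_0\geq1$ and a constant $C$ such that, for all $r\in[r_0,R)$ and all integers $n\geq n_0$,
\[H_r(n)^2\leq C(n+\ell)^\alpha H_r(2n+\ell).\]
Here $\alpha=1$ if (\ref{E}) fails and $\alpha=3$ if it holds.
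\end{prop}

We prove this now when (\ref{E}) fails, and leave the other case to Section \ref{exceptional}.

The left-hand side is the total weight of pairs of spines, one running from $o$ to a point $z\in B_n$ and the other from $z$ to a point $y$ within distance $n$ of $z$. Joining them gives a spine from $o$ to $B_{2n}$, but that spine is counted once for every possible position of the join. We will only allow joins at which the functions $G_o$ and $G_y$ have noticeably different logarithmic gradients. Lemma \ref{one} shows that a spine has few such points. Lemma \ref{kick} shows that any two spines can be joined at one after a bounded adjustment.

\subsection{Counting the joins along one spine}
Let $\varphi(a)=a-1-\log a$, which is non-negative and vanishes only at $a=1$. For positive functions $u$ and $w$ define
\[D_z(u,w)=\sum_x p(z,x)\frac{w(x)}{w(z)}\,\varphi\Big(\frac{u(x)w(z)}{u(z)w(x)}\Big).\]
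This is unchanged if $u$ or $w$ is multiplied by a constant, and $D_{hz}(u\circ h^{-1},w\circ h^{-1})=D_z(u,w)$ for $h\in\Gg$.

\begin{lem}\label{one}
For $1\leq r<R$ and $y\in V$,
\[\sum_{z}G(o,z)\,G(z,y)\,D_z(G_o,G_y)\leq G(o,y)\Big(1+2\log\frac{g}{G(o,y)}\Big).\]
\end{lem}

\begin{proof}
Consider the spine under $\Q^w_o$ with $w=G_y$, and let $Q$ be its kernel. Its probability of being killed at a visit to $z$ is $\kappa(z)=\ind_{\{z=y\}}/g$. By (\ref{change}), its expected number of visits to $z$ is
\[\sum_{t\geq0}Q^t(o,z)=\frac{G(o,z)G(z,y)}{G(o,y)}.\]
In particular $\sum_tQ^t\kappa(o)=1$.

Put $\theta=G_o/G_y$ and $L=\log(g/G(o,y))$. Then $Q\theta=rPG_o/G_y\leq\theta$. Two applications of (\ref{through}) give $e^{-L}\leq\theta\leq e^L$, so the function $\psi=L+\log\theta$ takes values in $[0,2L]$. Now
\begin{align*}
rD_z(G_o,G_y)&=\sum_xQ(z,x)\Big(\frac{\theta(x)}{\theta(z)}-1+\psi(z)-\psi(x)\Big)\\
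&=\frac{Q\theta(z)}{\theta(z)}-(1-\kappa(z))+(1-\kappa(z))\psi(z)-Q\psi(z)\\
&\leq\kappa(z)+\psi(z)-Q\psi(z).
\end{align*}
Multiply by $Q^t(o,z)$, and sum over $z$ and over $0\leq t<T$. The terms involving $\kappa$ total at most $1$. The others telescope to $\psi(o)-Q^T\psi(o)\leq2L$. Let $T\to\infty$ and use $r\geq1$.
\end{proof}

\subsection{Making a join}
\begin{lem}\label{kick}
Suppose that (\ref{E}) fails. There are $r_0\in(1,R)$, a finite set $\Sigma\subset\Gg$ and $c>0$ such that
\[\sum_{h\in\Sigma}D_o(u,w\circ h^{-1})\geq c\]
for all positive functions $u$ and $w$ with $r_0Pu\leq u$ and $r_0Pw\leq w$.
\end{lem}

\begin{proof}
For $r\geq1$ let $\Ss_r$ be the set of positive functions $w$ with $w(o)=1$ and $rPw\leq w$. By (\ref{harnack}) and irreducibility, each coordinate $w(x)$ is bounded away from $0$ and $\infty$ on $\Ss_r$. By Fatou's lemma $\Ss_r$ is therefore compact under pointwise convergence.

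The exponentials in $\Ss_r$ form a closed set, which decreases as $r$ increases. The intersection of these sets over $r<R$ is empty, because (\ref{E}) fails. So there is $r_0\in(1,R)$ such that $\Ss_{r_0}$ contains no exponential.

Let $u,w\in\Ss_{r_0}$, and suppose that $D_o(u,w\circ h^{-1})=0$ for every $h\in\Gg$. Then
\[\frac{w(hx)}{w(ho)}=u(x)\qquad\text{for all }h\in\Gg\text{ and all }x\text{ with }p(o,x)>0.\]
Any pair $(z,z')$ with $p(z,z')>0$ has the form $(ho,hx)$ for some such $h$ and $x$. It follows that $w(kz')/w(kz)=w(z')/w(z)$ for every $k\in\Gg$. By irreducibility $w$ is an exponential, which is a contradiction.

The sets $\{(u,w):D_o(u,w\circ h^{-1})>1/j\}$, for $h\in\Gg$ and $j\geq1$, therefore cover $\Ss_{r_0}\times\Ss_{r_0}$. They are open, since $D_o$ is a sum of non-negative continuous terms. A finite subcover provides $\Sigma$ and $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{splicing} when (\ref{E}) fails]
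Take $r_0$, $\Sigma$ and $c$ from Lemma \ref{kick}, and an integer $\ell\geq1$ with $d(o,ho)\leq\ell$ for all $h\in\Sigma$. Let $r\in[r_0,R)$. None of the constants below depends on $r$ or $n$.

Let $u$ be positive with $r_0Pu\leq u$. For $h\in\Sigma$ and $b\in B_n$ we have $G_b\circ h^{-1}=G_{hb}$ and $hb\in B_{n+\ell}$. By (\ref{harnack}) we also have
\[G(o,b)\leq C_1G(h^{-1}o,b)=C_1G(o,hb).\]
Applying Lemma \ref{kick} with $w=G_b$, and noting that $b\mapsto hb$ is injective, we get
\[H_r(n)\leq\frac{C_1}{c}\sum_{h\in\Sigma}\sum_{b\in B_n}G(o,hb)\,D_o(u,G_{hb})\leq C_2\sum_{y\in B_{n+\ell}}G(o,y)\,D_o(u,G_y).\]
This holds for every such $u$. By transitivity we may therefore move the centre from $o$ to any $z\in V$, and then choose $u=G_o$:
\[H_r(n)\leq C_2\sum_{y:\,d(z,y)\leq n+\ell}G(z,y)\,D_z(G_o,G_y).\]
Multiply by $G(o,z)$ and sum over $z\in B_n$. Writing $B=B_{2n+\ell}$ and using Lemma \ref{one},
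\[H_r(n)^2\leq C_2\sum_{y\in B}\sum_zG(o,z)G(z,y)D_z(G_o,G_y)\leq C_2\sum_{y\in B}G(o,y)\Big(1+2\log\frac{g}{G(o,y)}\Big).\]
Let $H=H_r(2n+\ell)$, and note that $H\geq g$. By Jensen's inequality,
\[\sum_{y\in B}G(o,y)\log\frac{g}{G(o,y)}\leq H\log\frac{g\,\#B}{H}\leq H\log\#B.\]
Since $\log\#B\leq C_3(n+\ell)$, the result follows.
\end{proof}

\section{Proof of the growth theorem}\label{proofs}
We first deduce the bound on the Green function.

\begin{proof}[Proof of Theorem \ref{green}]
Take the constants from Proposition \ref{splicing}. Lemma \ref{crude} deals with $r\leq r_0$, so fix $r\in[r_0,R)$. For integers $k\geq n_0+\ell$ put
\[f(k)=\frac{H_r(k-\ell)}{2^\alpha Ck^\alpha}.\]
Proposition \ref{splicing} says that $f(k)^2\leq f(2k)$. Therefore $f(k)\leq f(2^jk)^{2^{-j}}$ for every $j$. Since $r<R$, Lemma \ref{crude} shows that the right-hand side tends to $e^{\omega(r)k}$ as $j\to\infty$. Thus
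\[H_r(n)\leq2^\alpha C(n+\ell)^\alpha e^{\omega(r)(n+\ell)}\qquad\text{for integers }n\geq n_0.\]
The constants do not depend on $r$, so by monotone convergence the same bound holds at $r=R$. Finally $\omega(r)\leq v/2$ and $H_r$ is non-decreasing, so after enlarging the constant we obtain the stated bound for all real $n\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
The properties of $\omega$ were proved in Lemma \ref{omega}. Theorem \ref{green} and Lemma \ref{crude} give $n^{-1}\log H_m(n)\to\omega(m)$. By (\ref{first}), Markov's inequality and the Borel--Cantelli lemma, almost surely
\[\#(\T\cap B_n)\leq n^{\alpha+2}e^{\omega(m)n}\qquad\text{for all large integers }n.\]
This is the required upper bound.

For the lower bound fix $0<s<\omega(m)$. By (\ref{var}) we can choose integers $T,K\geq1$ and $b>0$ such that
\[M:=\E[A\wedge K]^T\,\P(\xi_T\in B_b)>e^{sb}.\]
Keep only the first $K$ children of each particle. Call the initial particle \emph{good}. Call a remaining particle in generation $jT$ good if its ancestor in generation $(j-1)T$ is good and lies within distance $b$ of it. Let $Z_j$ be the number of good particles in generation $jT$; they all lie in $B_{jb}$. By transitivity $(Z_j)$ is a Galton--Watson process, with bounded offspring of mean $M>1$. Hence $Z_j/M^j$ converges almost surely to a limit $W$ with $\P(W>0)>0$.

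Let $Y_j$ be the number of ordered pairs of good particles in generation $jT$ that share a site. Pairs consisting of the same particle twice contribute $M^j$ to its mean. For any other pair, let $i<j$ be the largest integer such that the two have the same ancestor in generation $iT$. On average there are at most $M^iK^{2T}$ choices for their two distinct ancestors in generation $(i+1)T$. By (\ref{two}), each choice contributes at most $1$ to the conditional mean. So
\[\E[Y_j]\leq M^j+K^{2T}\sum_{i<j}M^i\leq CM^j,\]
and almost surely $Y_j\leq j^2M^j$ for all large $j$. On $\{W>0\}$, Cauchy--Schwarz now gives
\[\#(\T\cap B_{jb})\geq\frac{Z_j^2}{Y_j}\geq\frac{W^2M^j}{2j^2}\qquad\text{for all large }j.\]
It follows that the event
\[\mathcal A=\Big\{\liminf_{n\to\infty}\frac1n\log\#(\T\cap B_n)\leq s\Big\}\]
has probability $\pi<1$.

This event contains the event of extinction, whose probability we call $\pi_0$. It is unaffected by moving the centre of the balls, so by transitivity its probability does not depend on the starting point. If it occurs, then it occurs for the process descended from each child of the initial particle. Hence $\pi\leq\E[\pi^A]$. But $\E[x^A]<x$ for $\pi_0<x<1$, so $\pi=\pi_0$. Thus $\mathcal A$ almost surely fails on survival. Letting $s\uparrow\omega(m)$ along a sequence completes the proof.
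\end{proof}

\section{Graphs with an exponential eigenfunction}\label{exceptional}
It remains to prove Proposition \ref{splicing} when (\ref{E}) holds. We are then in setting (T). Lemma \ref{kick} is no longer available, but $\chi$ gives another change of measure, under which the spine cannot linger in a ball.

Normalise so that $\chi(o)=1$. For real $s$ the function $\chi^s$ is also an exponential, so by transitivity
\[P\chi^s=\eta(s)\chi^s,\qquad\text{where}\qquad\eta(s)=\sum_xp(o,x)\chi(x)^s.\]
Since $\eta(s)^t\geq p_t(o,o)$ for all $t$, we have $\eta\geq\rho$ everywhere, while (\ref{E}) says that $\eta(1)\leq\rho$. Hence $\eta(1)=\rho$ and $\eta'(1)=0$.

Write $\Q_x=\Q^\chi_x$, with $r=R$. Under this measure the spine is never killed, and $\log\chi(\xi_t)$ is a random walk with independent, identically distributed steps of mean $R\eta'(1)=0$. The steps are bounded in absolute value by some $\beta$, and $|\log\chi|\leq\beta n$ on $B_n$. They are not identically zero, because $R>1$ prevents $\chi$ from being constant.

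\begin{lem}\label{linger}
Let $N(n)$ be the total number of visits of the spine to $B_n$. There is $c>0$ such that, for all large integers $n$ and all integers $j\geq0$,
\[\Q_o(N(n)>jn^2)\leq(1-c)^j.\]
\end{lem}

\begin{proof}
By (\ref{change}) and (\ref{hit}), $\Q_x(\tau_z<\infty)\leq\chi(z)/\chi(x)$. Choose $K$ such that $2e^{\beta n}\#B_n\leq e^{Kn}$ for all $n\geq1$. Then from any $x$ with $\log\chi(x)\geq Kn$, the spine avoids $B_n$ for ever with probability at least $1/2$.

By the central limit theorem there is $c>0$ such that, for large $n$, the walk $\log\chi(\xi_t)$ gains at least $(K+\beta)n$ in $n^2$ steps with probability at least $2c$. So from any starting point in $B_n$, with probability at least $c$ the spine is outside $B_n$ at all times $t\geq n^2$, and then $N(n)\leq n^2$. Apply this, with the strong Markov property, at visits number $1$, $n^2+1$, $2n^2+1$, and so on.
\end{proof}

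\begin{proof}[Proof of Proposition \ref{splicing} when (\ref{E}) holds]
Let $1\leq r<R$ and $B=B_{2n}$. Write $N_t$ for the number of visits to $B$ up to and including time $t$, and $N=N(2n)$. Joining two spines as before,
\[H_r(n)^2\leq\sum_{z,y\in B}G(o,z)G(z,y)=\sum_{t\geq0}r^t\,\E[N_t;\ \xi_t\in B].\]
Fix an integer $J$. The part of this sum on which $N_t\leq4n^2J$ is at most $4n^2JH_r(2n)$. For the remainder we replace $r$ by $R$, and use (\ref{change}) and Lemma \ref{linger}. This bounds it by
\begin{align*}
\sum_{t\geq0}\Q_o\Big[\frac{N_t}{\chi(\xi_t)};\ N_t>4n^2J,\ \xi_t\in B\Big]&\leq e^{2\beta n}\,\Q_o[N^2;\ N>4n^2J]\\
&\leq16n^4e^{2\beta n}\sum_{j\geq J}(j+1)^2(1-c)^j.
\end{align*}
Take $J=K'n$ for a large fixed integer $K'$. The last expression is then at most $1$ for all large $n$. Since $H_r(2n)\geq1$, we conclude that
\[H_r(n)^2\leq(4K'n^3+1)H_r(2n)\]
for all large $n$, uniformly in $r\in[1,R)$. This gives the proposition with $\alpha=3$ and $\ell=1$.
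\end{proof}

\end{document}
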